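\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\sigma}
\newcommand{\hh}{\hat H}
\newcommand{\jj}{\hat J}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}_{\mathrm{f}}(\R^d)}
\newcommand{\ud}{\,\mathrm{d}}

\title[$\Gamma$-convergence to the $0$-fractional perimeter]{A short proof of the $\Gamma$-convergence of renormalized fractional perimeters and Riesz energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Luca, Novaga and Ponsiglione proved that renormalized fractional perimeters and Riesz energies, joined at $\s=0$ by the $0$-fractional perimeter, depend continuously on the exponent $\s\in(-d,1)$ and on the cut-off radii in the sense of $\Gamma$-convergence. We give a short, self-contained proof of this theorem and of the accompanying compactness, for the whole range of parameters at once. The recovery sequence comes from one averaged inequality. It needs no approximation by smooth sets, no estimate near the boundary of a set and no diagonal argument. We also recover the isoperimetric inequality and its stability.
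\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Let $E\subset\R^d$ have finite measure. Its fractional perimeter \cite{CRS} of order $\s\in(0,1)$ and its Riesz energy of order $\s\in(-d,0)$ are
\[
H^\s(E):=\int_E\int_{\R^d\setminus E}\frac{\ud y\ud x}{|x-y|^{d+\s}},\qquad
J^\s(E):=-\int_E\int_{E}\frac{\ud y\ud x}{|x-y|^{d+\s}}.
\]
Both diverge as $\s\to0$. The leading term is $\gamma^\s|E|$, where $\gamma^\s:=d\omega_d/\s$ and $\omega_d$ is the volume of the unit ball (see \cite{MS,DFPV} for $H^\s$). To identify the next term, De Luca, Novaga and Ponsiglione \cite{DNP} introduced, for all $\s\in(-d,1)$ and $r,R\in(0,+\infty)$, the truncated energies
\[
H^\s_R(E):=\int_E\int_{B_R(x)\setminus E}\frac{\ud y\ud x}{|x-y|^{d+\s}},\qquad
J^\s_r(E):=-\int_E\int_{E\setminus B_r(x)}\frac{\ud y\ud x}{|x-y|^{d+\s}},
\]
and their renormalizations
\[
\hh^\s_R(E):=H^\s_R(E)-\gamma^\s_R|E|,\qquad
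\jj^\s_r(E):=J^\s_r(E)-\gamma^\s_r|E|,\qquad
\gamma^\s_\rho:=d\omega_d\int_1^\rho\frac{\ud t}{t^{1+\s}}.
\]
The limits $\hh^\s=\hh^\s_\infty$ as $R\to+\infty$ and $\jj^\s=\jj^\s_0$ as $r\to0^+$ exist and coincide (Lemma \ref{lem:id}), and $\hh^0$ is called the \emph{$0$-fractional perimeter}. The main theorem of \cite{DNP} says that $\hh^\s_R$ and $\jj^\s_r$ are continuous, in the sense of $\Gamma$-convergence in $L^1(\R^d)$, jointly in $\s\in(-d,1)$ and in $R\in(0,+\infty]$ or $r\in[0,+\infty)$. It comes with a compactness result for sequences of bounded energy. We prove both in full (Theorems \ref{thm:gamma} and \ref{thm:comp}), using only basic facts about integration, convolution and weak convergence.

The real work lies in the $\Gamma$-limsup inequality, since the energy of $E$ at one exponent does not control its energy at larger ones. In \cite{DNP} this inequality is reached through smooth sets. Submodularity and a convexity theorem from \cite{CGL} show that smooth sets are dense in energy. Estimates in a tubular neighbourhood of the boundary show that the energies converge on each smooth set, and a diagonal argument concludes. The earlier and shorter proof of Figalli, Fusco, Maggi, Millot and Morini \cite[Appendix A]{FFMMM}, for bounded sets and a limit exponent in $(0,1)$, also reduces to smooth sets. Crismale, De Luca, Kubin, Ninno and Ponsiglione \cite{CDKNP} streamlined the case $\s\to0^+$ for squared Gagliardo seminorms on a bounded domain. They take compactness from the embedding theorem of Jarohs and Weth \cite{JW}, and their recovery sequences consist of smooth functions rather than sets. The recent extension to perimeters with an exterior datum \cite{DPPP} relies on \cite{JW} as well.

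Here we compare the $n$-th energy of a competitor directly with the limit energy of $E$. If $u$ is the mollification of $\chi_E$ at scale $h$, then
\[
\tfrac12\|u-u(\cdot-z)\|_{L^1}\le\min\bigl\{|E\setminus(E+z)|,\ c|z|/h\bigr\}.
\]
We integrate the first bound against the limit kernel, and the second against the excess of the $n$-th kernel over it. A level set of $u$ that does no worse than the average is then the required competitor (Proposition \ref{prop:rec}). Its regularity plays no role. Moreover, we view $\hh^\s_R$ and $\jj^\s_r$ as members of a single family, so that neither the sign of $\s$ nor the endpoint values of $r$ and $R$ need a separate discussion.

The individual tools are known. Averaging over levels is Visintin's coarea formula \cite{Vis}; its use in passing from recovery functions to recovery sets is familiar from \cite{CGL} and \cite[Corollary 1.3]{GS}. The splitting of the energy at distance one is from \cite{DNP}, and we deduce the lower bound from it as in \cite{CDKNP}. For compactness we show, as in \cite{DNP}, that weak limits are characteristic functions. The analysis at Lebesgue points made there is replaced by Young's inequality for the truncated kernel used in \cite{JW}; a similar bound on $\int u(1-u)$ appears in \cite{EO}.

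The last section is not needed for the main theorem. It obtains the isoperimetric theorem of \cite{DNP} from Riesz's inequality by the second moment method of Yan and Yao \cite{YY}. No result of \cite{DNP} is used below. When comparing statements, we follow the numbering of its arXiv version of June 2019.

\section{The renormalized energies as a single family}
This section gives one formula for all the functionals above. Let $\M$ be the class of measurable subsets of $\R^d$ of finite measure. We write $E_n\to E$ if $|E_n\Delta E|\to0$, and we set $B_t:=B_t(0)$, $\tau_zu:=u(\cdot-z)$ and $k^\s(z):=|z|^{-d-\s}$. For $E\in\M$ let
\[
g_E(z):=|E\cap(E+z)|,\qquad D_E(z):=|E\setminus(E+z)|=\tfrac12\|\chi_E-\tau_z\chi_E\|_{L^1}.
\]
Thus $g_E+D_E=|E|$ and $\int g_E=|E|^2$. For a Borel kernel $K\ge0$, the substitution $z=x-y$ gives
\begin{equation}\label{eq:P}
\begin{aligned}
P_K(E):=\int_E\int_{\R^d\setminus E}K(x-y)\ud y\ud x&=\int_{\R^d}D_E\,K\ud z,\\
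\int_E\int_{E}K(x-y)\ud y\ud x&=\int_{\R^d}g_E\,K\ud z.
\end{aligned}
\end{equation}

We call $(\s,r,R)$ \emph{admissible} if $-d<\s<1$ and $0\le r<R\le+\infty$. For such a triple we pick $\rho\in[r,R]\cap(0,+\infty)$ and define
\begin{equation}\label{eq:F}
\F^\s_{r,R}(E):=\int_{\{r<|z|<\rho\}}D_E\,k^\s\ud z-\int_{\{\rho<|z|<R\}}g_E\,k^\s\ud z-\gamma^\s_\rho|E|.
\end{equation}
The second integral is at most $\rho^{-d-\s}|E|^2$, so $\F^\s_{r,R}(E)\in(-\infty,+\infty]$.

\begin{lemma}\label{lem:id}
The value $\F^\s_{r,R}(E)$ does not depend on $\rho$ and is non-increasing in $R$. For $r,R\in(0,+\infty)$ we have $\F^\s_{0,R}=\hh^\s_R$ and $\F^\s_{r,\infty}=\jj^\s_r$. Moreover,
\begin{equation}\label{eq:lim}
\F^\s_{0,\infty}(E)=H^\s_1(E)+J^\s_1(E)=\lim_{R\to+\infty}\hh^\s_R(E)=\lim_{r\to0^+}\jj^\s_r(E).
\end{equation}
This common value is $H^\s(E)-\gamma^\s|E|$ if $\s>0$, and $J^\s(E)-\gamma^\s|E|$ if $\s<0$.
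\end{lemma}

\begin{proof}
Replacing $\rho$ by $\rho'>\rho$ adds to \eqref{eq:F} the quantity
\[
\int_{\{\rho<|z|<\rho'\}}(D_E+g_E)\,k^\s\ud z-(\gamma^\s_{\rho'}-\gamma^\s_\rho)|E|=0.
\]
Monotonicity in $R$ holds because $g_E\ge0$. By \eqref{eq:P}, the choices $\rho=R$ and $\rho=r$ give $\hh^\s_R$ and $\jj^\s_r$. The choice $\rho=1$ and monotone convergence give \eqref{eq:lim}. The last assertion follows from $D_E+g_E=|E|$, since $\gamma^\s=\int_{\R^d\setminus B_1}k^\s$ for $\s>0$ and $\gamma^\s=-\int_{B_1}k^\s$ for $\s<0$.
\end{proof}

\section{Compactness}
Compactness rests only on the fact that $|z|^{-d}$ is not integrable at the origin. Taking $r_n=0$ or $R_n=+\infty$ in the next statement gives \cite[Theorems 5.1, 5.3 and 5.4]{DNP}.

\begin{theorem}[Compactness]\label{thm:comp}
Let $(\s_n,r_n,R_n)$ be admissible triples with $\liminf_n\s_n\ge0$ and $r_n\to0$. Let $U\in\M$, and let $E_n\subset U$ be measurable sets with $\F^{\s_n}_{r_n,R_n}(E_n)\le C<+\infty$. Then a subsequence of $\{E_n\}$ converges to some $E\in\M$.
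\end{theorem}

\begin{proof}
Along a subsequence, $\chi_{E_n}\rightharpoonup u$ weakly in $L^2(\R^d)$, with $0\le u\le\chi_U$. Fix $\delta\in(0,1)$ and let $w(z):=|z|^{-d}\chi_{\{\delta<|z|<1\}}$. For large $n$ we have $r_n<\delta$ and $w\le2k^{\s_n}$. Monotonicity in $R$ and \eqref{eq:F} with $\rho=1$ then give $C\ge\F^{\s_n}_{r_n,\infty}(E_n)\ge\frac12P_w(E_n)-|U|^2$. Hence
\[
2(C+|U|^2)\ge P_w(E_n)=\|w\|_{L^1}\int_U\chi_{E_n}\ud x-\int_U\chi_{E_n}\,(w*\chi_{E_n})\ud x.
\]
Since $w\in L^1\cap L^2$, the functions $w*\chi_{E_n}$ converge to $w*u$ pointwise and boundedly, hence strongly in $L^2(U)$. Passing to the limit and using $\|w*u\|_{L^2}\le\|w\|_{L^1}\|u\|_{L^2}$, we obtain
\[
2(C+|U|^2)\ge\|w\|_{L^1}\int_Uu\ud x-\int_Uu\,(w*u)\ud x\ge\|w\|_{L^1}\int_Uu(1-u)\ud x.
\]
As $\delta\to0^+$ we have $\|w\|_{L^1}\to+\infty$, so $u=\chi_E$ a.e.\ for some $E\subset U$. By weak convergence, $|E_n\Delta E|=\int_E(1-\chi_{E_n})+\int_{U\setminus E}\chi_{E_n}\to0$.
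\end{proof}

\section{$\Gamma$-convergence}
We first construct recovery sequences for general kernels, and then deduce the main theorem.

\begin{proposition}\label{prop:rec}
Let $K_n,K\colon\R^d\to[0,+\infty)$ be Borel functions such that
\[
\eta_n:=\int_{\R^d}|z|\,(K_n-K)^+\ud z\to0.
\]
Then every $E\in\M$ is the limit of sets $E_n\in\M$ with $\limsup_nP_{K_n}(E_n)\le P_K(E)$.
\end{proposition}

\begin{proof}
If $P_K(E)=+\infty$, take $E_n=E$. Otherwise, choose $h_n\to0^+$ with $\eta_n/h_n\to0$. Fix a probability density $\varphi\in C^1_{\mathrm c}(\R^d)$, and set
\[
\varphi_n:=h_n^{-d}\varphi(\cdot/h_n),\qquad u_n:=\chi_E*\varphi_n,\qquad E_n^t:=\{u_n>t\}\in\M\quad(0<t<1).
\]
Then $0\le u_n\le1$ and $u_n\to\chi_E$ in $L^1(\R^d)$. For $a,b\in[0,1]$ we have $\int_0^1|\chi_{\{a>t\}}-\chi_{\{b>t\}}|\ud t=|a-b|$. Therefore
\begin{align}
\int_0^1|E_n^t\Delta E|\ud t&=\|u_n-\chi_E\|_{L^1},\label{eq:vol}\\
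\int_0^1D_{E_n^t}(z)\ud t&=\tfrac12\|u_n-\tau_zu_n\|_{L^1}\le\min\Bigl\{D_E(z),\ \frac{c|z|}{h_n}\Bigr\},\label{eq:key}
\end{align}
where $c:=|E|\,\|\nabla\varphi\|_{L^1}$. The two bounds in \eqref{eq:key} follow from Young's inequality, applied to the two expressions
\[
u_n-\tau_zu_n=(\chi_E-\tau_z\chi_E)*\varphi_n=\chi_E*(\varphi_n-\tau_z\varphi_n).
\]

Now $K_n\le K+(K_n-K)^+$. Integrate the first bound in \eqref{eq:key} against $K$ and the second against $(K_n-K)^+$. Then add \eqref{eq:vol} multiplied by $\lambda_n>0$, where $\lambda_n\to+\infty$ is chosen so that $\lambda_n\|u_n-\chi_E\|_{L^1}\to0$. This yields
\[
\int_0^1\Bigl(P_{K_n}(E_n^t)+\lambda_n|E_n^t\Delta E|\Bigr)\ud t\le P_K(E)+\frac{c\,\eta_n}{h_n}+\lambda_n\|u_n-\chi_E\|_{L^1}.
\]
Let $t_n\in(0,1)$ be a level at which the integrand does not exceed its mean, and let $E_n:=E_n^{t_n}$. Then
\[
P_{K_n}(E_n)+\lambda_n|E_n\Delta E|\le P_K(E)+o(1).
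\]
Both terms on the left are non-negative. The bound on the first is the required inequality, and the bound on the second gives $E_n\to E$.
\end{proof}

\begin{theorem}\label{thm:gamma}
Let $(\s_n,r_n,R_n)$ and $(\s,r,R)$ be admissible triples with $\s_n\to\s$, $r_n\to r$ and $R_n\to R$, and let $E\in\M$.
\begin{itemize}
\item[(i)] ($\Gamma$-liminf inequality) Whenever $E_n\to E$,
\[
\F^\s_{r,R}(E)\le\liminf_{n\to+\infty}\F^{\s_n}_{r_n,R_n}(E_n).
\]
\item[(ii)] ($\Gamma$-limsup inequality) There are sets $E_n\to E$ with
\[
\limsup_{n\to+\infty}\F^{\s_n}_{r_n,R_n}(E_n)\le\F^\s_{r,R}(E).
\]
\end{itemize}
In particular, $\hh^{\s_n}_{R_n}$ $\Gamma$-converges to $\hh^\s_R$ when $R_n\to R$ in $(0,+\infty]$, and $\jj^{\s_n}_{r_n}$ $\Gamma$-converges to $\jj^\s_r$ when $r_n\to r$ in $[0,+\infty)$.
\end{theorem}

\begin{proof}
Write $k^\s\chi_{\{r<|z|<R\}}=K+L$, where $K$ vanishes outside $B_1$ and $L$ vanishes in $B_1$. Let $\rho$ be the point of $[r,R]$ nearest to $1$. Then \eqref{eq:F} reads
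\[
\F^\s_{r,R}(E)=P_K(E)-T(E),\qquad T(E):=\int_E\int_EL(x-y)\ud y\ud x+\gamma^\s_\rho|E|.
\]
Define $K_n$, $L_n$, $\rho_n$ and $T_n$ in the same way from $(\s_n,r_n,R_n)$. We have $K_n\to K$ and $L_n\to L$ a.e., $0\le L_n\le1$, and $\gamma^{\s_n}_{\rho_n}\to\gamma^\s_\rho$.

If $E_n\to E$, then $\chi_{E_n\times E_n}\to\chi_{E\times E}$ in $L^1(\R^{2d})$. Together with $0\le L_n\le 1$ and dominated convergence on $E\times E$, this gives $T_n(E_n)\to T(E)\in\R$. So it suffices to prove (i) and (ii) for $P_{K_n}$ and $P_K$.

Since $|D_{E_n}-D_E|\le|E_n\Delta E|$, (i) follows from Fatou's lemma in \eqref{eq:P}.

For (ii), note that $s:=\sup_n\s_n<1$. The functions $|z|(K_n-K)^+$ tend to $0$ a.e.\ and are bounded by the integrable function $|z|^{1-d-s}\chi_{B_1}$. Hence $\eta_n\to0$, and Proposition \ref{prop:rec} applies.

By Lemma \ref{lem:id}, the last two assertions are the cases $r_n\equiv0$ and $R_n\equiv+\infty$.
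\end{proof}

\begin{remark}
Those two assertions are \cite[Theorems 6.3 and 6.5]{DNP}. They include the $\Gamma$-convergence to $\hh^0$ of $H^\s-\gamma^\s|\cdot|$ as $\s\to0^+$ and of $J^\s-\gamma^\s|\cdot|$ as $\s\to0^-$. They also include the removal of either cut-off at a fixed exponent.
\end{remark}

\section{The isoperimetric inequality}
We close with \cite[Theorem 7.2]{DNP}: among sets of given volume, balls are the only minimizers of $\hh^\s$, and minimizing sequences converge to a ball up to translations. Both facts follow at once from Theorem \ref{thm:iso} below.

Estimates of this form are known for $\s>0$ \cite{FFMMM} and for $\s<0$ \cite{FL,YY}, and the method is not new. We combine the layer-cake decomposition of the kernel used by Frank and Lieb \cite{FL} with the reduction to the second moment that Yan and Yao \cite{YY} devised for locally integrable kernels.

For $E\in\M$ and $t>0$, let
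\[
N_E(t):=\bigl|\{(x,y)\in E\times E:\ |x-y|\ge t\}\bigr|=|E|^2-\int_{B_t}g_E\ud z.
\]
We quote Riesz's rearrangement inequality \cite[Theorem 3.7]{LL} for the functions $\chi_E$, $\chi_{B_t}$, $\chi_E$. It says that, if $B$ is a ball with $|B|=|E|$, then
\begin{equation}\label{eq:riesz}
\Phi(t):=\int_{B_t}(g_B-g_E)\ud z=N_E(t)-N_B(t)\ge0\qquad\text{for all }t>0.
\end{equation}
Its equality cases are not needed.

\begin{theorem}[Isoperimetric inequality]\label{thm:iso}
There is $c_d>0$, depending only on $d$, such that for all $\s\in(-d,1)$, $a>0$ and $E\in\M$ with $|E|=|B_a|$, the energy $\hh^\s(B_a)$ is finite and
\[
\hh^\s(E)-\hh^\s(B_a)\ge\frac{c_d\,(d+\s)}{a^{d+\s}}\,\inf_{x\in\R^d}|E\Delta B_a(x)|^2.
\]
\end{theorem}

\begin{proof}
Let $B:=B_a$. Since $D_B(z)=O(|z|)$, the energy $\hh^\s(B)$ is finite. We may assume that $\hh^\s(E)$ is finite too. Use \eqref{eq:F} with $D_E-D_B=g_B-g_E$, and then $k^\s(z)=(d+\s)\int_{|z|}^{\infty}t^{-d-\s-1}\ud t$. All integrals converge absolutely, and
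\[
\hh^\s(E)-\hh^\s(B)=\int_{\R^d}(g_B-g_E)\,k^\s\ud z=(d+\s)\int_0^{+\infty}\frac{\Phi(t)}{t^{d+\s+1}}\ud t.
\]
In particular, both sides of the claimed inequality are homogeneous of degree $d-\s$ under dilations, so we may take $a=1$. Set $m:=\omega_d$ and $\delta:=m^{-2}\int_0^6\Phi\ud t$. By \eqref{eq:riesz},
\[
\hh^\s(E)-\hh^\s(B)\ge(d+\s)\,6^{-d-2}m^2\delta.
\]
It remains to show that $|E\Delta B|\le C_d\sqrt\delta$ after a translation of $E$, where $C_d$ denotes a dimensional constant. Since $|E\Delta B|\le2m$, we may assume $\delta\le\frac12$.

The function $N_B$ vanishes on $[2,+\infty)$ and $N_E$ is non-increasing. Hence
\[
\int_E|E\setminus B_3(x)|\ud x=N_E(3)\le\int_2^3\Phi\ud t\le m^2\delta.
\]
So, for some $x_0$, the set $G:=E\cap B_3(x_0)$ satisfies $m-|G|\le m\delta$, and in particular $2|G|\ge m$. Translate $E$ so that $G$ has its barycenter at the origin, and write $I(A):=\int_A|x|^2\ud x$. Since $G$ has diameter at most $6$ and $N_G\le N_E=N_B+\Phi$,
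\[
2|G|\,I(G)=\int_G\int_G|x-y|^2\ud y\ud x=\int_0^62t\,N_G(t)\ud t\le2m\,I(B)+12m^2\delta.
\]
As $I(B)\le m$, this gives $2|G|\bigl(I(G)-I(B)\bigr)\le14m^2\delta$. Therefore
\[
\int_{G\Delta B}\bigl||x|^2-1\bigr|\ud x=I(G)-I(B)+m-|G|\le15m\delta.
\]
For $0<s\le1$, the shell $\{x:\bigl||x|^2-1\bigr|<s\}$ has measure at most $C_d\,s$. Chebyshev's inequality outside this shell yields
\[
|E\Delta B|\le|E\setminus G|+|G\Delta B|\le m\delta+C_d\,s+\frac{15m\delta}{s}.
\]
We conclude by taking $s=\sqrt\delta$, or by letting $s\to0^+$ if $\delta=0$.
\end{proof}

\end{document}
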